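\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{eg}[thm]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\QFl}{\mathrm{QFl}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}

\title[Borel--Weil theory for the quasisymmetric flag variety]{Borel--Weil theory and matroid rigidity for the quasisymmetric flag variety}
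\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Borel--Weil theorem and construct a standard monomial theory for the quasisymmetric flag variety. The variety is Cohen--Macaulay, and its ideal in the flag variety is generated by products of two Pl\"ucker coordinates. We also prove the conjecture that every flag matroid of noncrossing partitions comes from one of its torus orbits, in a form valid for every finite Coxeter group.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the projective geometry of the \emph{quasisymmetric flag variety} $\QFl_n$ of Bergeron--Gagnon--Nadeau--Spink--Tewari \cite{BGNST}. Inside the complete flag variety $\Fl_n$, it is a union of smooth toric varieties $X(T)$ of dimension $n-1$, one for each binary tree with $n$ leaves. We give it the reduced structure and assume $n\ge2$. Its torus fixed points form the set $\NC_n$ of noncrossing partitions, and the main theorem of \cite{BGNST} identifies its cohomology with the quasisymmetric coinvariants. We show that the analogy with $\Fl_n$ extends from topology to line bundles, equations and singularities.

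For $\lambda\in\ZZ^n$ let $\cL_\lambda=\bigotimes_k(\cF_k/\cF_{k-1})^{\otimes(-\lambda_k)}$, where $\cF_\bullet$ is the tautological flag. Call $\lambda$ \emph{dominant} if it is weakly decreasing, and \emph{regular dominant} if it is strictly decreasing.

\begin{maintheorem}\label{thm:A}
For every dominant $\lambda$, the restriction $H^0(\Fl_n,\cL_\lambda)\to H^0(\QFl_n,\cL_\lambda)$ is surjective and
\[
H^q(\QFl_n,\cL_\lambda)=0\qquad\text{for all }q>0.
\]
If $\lambda$ is regular dominant, then $\QFl_n$ is arithmetically Cohen--Macaulay in the embedding given by $\cL_\lambda$. In particular $\QFl_n$ is Cohen--Macaulay.
\end{maintheorem}

Corollary~\ref{cor:character} gives a positive formula for the character of the space of sections.

Next we describe the equations. For $\varnothing\ne A\subsetneq[n]$ with $|A|=k$, let $p_A$ be the Pl\"ucker coordinate and write
\[
[k]\setminus A=\{i_1>\dots>i_m\},\qquad A\setminus[k]=\{v_1<\dots<v_m\},\qquad v_0=k.
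\]
We call $(i_1,v_1),\dots,(i_m,v_m)$ the \emph{pairs} of $A$. Two subsets $A,A'$, of any sizes, \emph{cross} if
\begin{equation}\label{eq:cross}
i'\le i_s<v'\le v_{s-1}\qquad\text{for some $1\le s\le m$ and some pair $(i',v')$ of $A'$,}
\end{equation}
or if this holds with $A$ and $A'$ exchanged. Order $\Pi=\{(i,j):1\le i\le j\le n\}$ componentwise, and let $I(A)$ be the order ideal generated by $(k,k)$ and the pairs of $A$. A monomial $p_{A_1}\cdots p_{A_l}$ is \emph{standard} if the ideals $I(A_t)$ form a chain.

\begin{maintheorem}\label{thm:B}
The multihomogeneous ideal of $\QFl_n$ is generated by the Pl\"ucker relations and the products $p_Ap_{A'}$ for which $A$ and $A'$ cross. The standard monomials with no two crossing factors form a basis of the coordinate ring. The ideal has a quadratic Gr\"obner basis with squarefree leading terms, so the coordinate ring is Koszul.
\end{maintheorem}

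For $n=3$ the only such product is $p_2p_{23}$. The equations in \cite[Theorem B]{BGNST} are set-theoretic and have degree $n-1$ in these coordinates. Restricting Theorem~\ref{thm:B} to subsets of one size gives the ideal of the quasisymmetric Grassmannian, for which set-theoretic quadratic equations were found in \cite{QGr}.

Our last result concerns the moment polytopes. A \emph{flag matroid} is a nonempty set of permutations whose convex hull has all edges parallel to roots. Every torus orbit closure in $\Fl_n$ gives one, but not every flag matroid arises this way. Conjecture 7.7 of \cite{BGNST} asserts that each flag matroid contained in $\NC_n$ comes from a torus orbit in $\QFl_n$. We prove this uniformly for all finite Coxeter groups, including the noncrystallographic ones. The definitions are recalled in Section~\ref{sec:matroids}.

\begin{maintheorem}\label{thm:C}
Let $W$ be a finite Coxeter group of rank $r$, and let $c$ be a product of its simple reflections in some order. A subset $M\subseteq W$ is a Coxeter matroid contained in $\NC(W,c)$ if and only if $M=w^{-1}[u,v]$ for a Bruhat interval $[u,v]$ and an element $w$ with
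\[
w\le u\le v\le wc\qquad\text{and}\qquad \ell(wc)=\ell(w)+r.
\]
In particular \cite[Conjecture 7.7]{BGNST} holds.
\end{maintheorem}

For Coxeter matroids realized by torus orbits in $G/B$, this follows from the work of Bergeron--Gagnon--Spink--Tewari on Coxeter flag varieties \cite{CFl}. Here no realization is assumed. In contrast to Theorem~\ref{thm:C}, we prove Theorems~\ref{thm:A} and~\ref{thm:B} only for $\QFl_n$. We have not been able to extend them to all Coxeter flag varieties.

Section~\ref{sec:prelim} describes the components $X(T)$ in terms of arc diagrams, and Section~\ref{sec:components} computes their sections. Theorems~\ref{thm:B}, \ref{thm:A} and~\ref{thm:C} are proved in Sections~\ref{sec:smt}, \ref{sec:BW} and~\ref{sec:matroids} respectively.

\smallskip

We end the introduction by explaining why the classical theory does not apply. Each $X(T)$ is a translated Richardson variety, so surjectivity and vanishing hold on each component separately \cite{BL}. But different components are translated by different permutations, and surjectivity can fail for such unions. For example, the three torus-stable curves in $\Fl_3$ joining $u$ to $u\,(1\,3)$ are disjoint translates of a Richardson curve. The bundle $\cL_{(2,1,0)}$ has nine independent sections on their union and only eight on $\Fl_3$. The vanishing theorem for stable toric varieties \cite{Ale} does not suffice either, since it assumes seminormality and ampleness. We instead show that a single basis of $H^0(\Fl_n,\cL_\lambda)$ is adapted to all the components at once. This is the basis arising from PBW degenerations \cite{Fei,FFL}.

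\section{Preliminaries}\label{sec:prelim}

We work over $\CC$ and write $[n]=\{1,\dots,n\}$.

\subsection{Line bundles on $\Fl_n$}
Identify $\Fl_n$ with $\mathrm{GL}_n/B$, where $B$ is upper triangular. Sections of $\cL_\lambda$ are functions satisfying $f(gb)=f(g)\prod_k b_{kk}^{\lambda_k}$. If $|A|=k$, then $p_A$ is the minor with rows $A$ and columns $[k]$. It is a section of $\cL_{\omega_k}$, where $\omega_k=(1^k,0^{n-k})$. Since $\cL_{\omega_n}$ is trivial, we normalize $\lambda_n=0$ whenever we speak of monomials of degree $\lambda$. For dominant $\lambda$, the dimension of $H^0(\Fl_n,\cL_\lambda)$ is the number of Gelfand--Tsetlin patterns of shape $\lambda$. These are the order-reversing maps $U\colon\Pi\to\ZZ$ with $U(i,i)=\lambda_i$.

\subsection{Arc trees}
An \emph{arc tree} $T$ on $[n]$ assigns to each $i<n$ a \emph{parent} $\pi(i)>i$, in such a way that $i<h<\pi(i)$ implies $\pi(h)\le\pi(i)$. We draw an arc $i\to\pi(i)$ and call it arc $i$. The descendants of $j$, including $j$, form an interval $[d(j),j]$. We write $d_T$ when the tree needs to be specified. If $j$ has children, $\gamma(j)$ denotes the smallest one, so that $d(j)=d(\gamma(j))$.

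\begin{lem}\label{lem:d}
Suppose $d\colon[n]\to[n]$ satisfies $d(j)\le j$ and $d(n)=1$, and that $d(j)\le h<j$ implies $d(j)\le d(h)$. Then $d=d_T$ for a unique arc tree $T$, given by $\pi(i)=\min\{j>i: d(j)\le i\}$.
\end{lem}
\begin{proof}
The parent of $i$ is its smallest proper ancestor, which gives uniqueness. Define $\pi$ by the formula. If $d(j)\le h<j$ then $\pi(h)\le j$. Hence $\pi$ is an arc tree and every element of $[d(j),j]$ descends from $j$. The hypothesis gives $d(\pi(i))\le d(i)$, so every descendant of $j$ is at least $d(j)$.
\end{proof}

Arc trees are in bijection with planar binary trees with $n$ leaves. An internal node gives the arc from the last leaf of its left subtree to the last leaf of its right subtree; these are the transpositions $\tau_v$ of \cite[\S6]{BGNST}. An \emph{ear} of $T$ is a childless vertex $i$ with $\pi(i)=i+1$. Ears correspond to nodes whose two children are leaves, so they exist when $n\ge2$. Deleting an ear leaves an arc tree $T\setminus i$, whose vertices and arcs we continue to call by their old names.

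\subsection{The components $X(T)$}
For $n=1$ the variety $X(T)$ is a point. Let $\epsilon\colon\CC^{n-1}\to\CC^n$ insert a zero in coordinate $i$.

\begin{fact}[{\cite[Theorem 3.5, Definition 4.9, Theorem 5.7]{BGNST}}]\label{fact:tower}
Let $i$ be an ear of $T$. Then $X(T)$ consists of the flags $\cF$ for which some $\cF'\in X(T\setminus i)$ satisfies
\[
\cF_k=\epsilon\cF'_k\quad(k<i),\qquad \cF_k=\epsilon\cF'_{k-1}\oplus\CC e_i\quad(k>i).
\]
The map $\cF\mapsto\cF'$ is the $\PP^1$-bundle of lines in $\cM\oplus\cO$, where $\cM=\cF'_i/\cF'_{i-1}$. It has disjoint sections
\[
D_i^-=\{e_i\in\cF_i\},\qquad D_i^+=\{\cF_i=\epsilon\cF'_i\}.
\]
For the other arcs $h$, define $D_h^\pm$ by pullback from $X(T\setminus i)$. These $2(n-1)$ divisors do not depend on the order in which ears are removed. They are the torus-stable prime divisors of the smooth toric variety $X(T)$.
\end{fact}

For $z\in\CC^{n-1}$, let $g_T(z)$ be the lower unitriangular matrix with columns
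\[
g_n=e_n,\qquad g_i=e_i+z_i\,g_{\pi(i)}.
\]
By Fact~\ref{fact:tower} and induction, $z\mapsto g_T(z)B$ identifies $\CC^{n-1}$ with $X(T)\setminus\bigcup_iD_i^+$, and $D_i^-$ is given there by $z_i=0$. We record a section $f$ on $X(T)$ by the polynomial $f(g_T(z))$.

\begin{lem}\label{lem:rotation}
Suppose $j<n$ has children in $T$. Let $T'$ be obtained by changing the parent of $\gamma(j)$ from $j$ to $\pi(j)$. Then $T'$ is an arc tree with $\sum_h d_{T'}(h)>\sum_h d_T(h)$, and the divisors $D^-_{\gamma(j)}$ and $D^+_j$ of $X(T)$ lie in $X(T')$.
\end{lem}
\begin{proof}
On binary trees this change is the rotation at the node of arc $j$, whose left child is the node of arc $\gamma(j)$. It raises $d(j)$ to $\gamma(j)+1$ and fixes the other values of $d$. The matrices $g_T(z)$ and $g_{T'}(z)$ agree when $z_{\gamma(j)}=0$, which proves the claim for $D^-_{\gamma(j)}$. In the language of \cite{BGNST}, $D_j^+$ is the variety of the tree $T$ with the node of arc $j$ colored white. A colored Tamari rotation turns this into $T'$ with one white node, and such rotations preserve the variety \cite[Lemma 8.2, Proposition 8.4]{BGNST}.
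\end{proof}

\section{Sections on the components}\label{sec:components}

Fix an arc tree $T$. For $\lambda\in\ZZ^n$ and $a\in\ZZ^{n-1}$, set
\begin{equation}\label{eq:uv}
\nu_j=\lambda_j+\sum_{\pi(h)=j}a_h,\qquad u_i=\lambda_{\pi(i)}+\sum_{\substack{h\ge i\\ \pi(h)=\pi(i)}}a_h.
\end{equation}
Both are linear in $(\lambda,a)$, and $a$ is determined by $\lambda$ and $u$. The inequalities in the next lemma are a form of the known description of these moment polytopes by faces of the Gelfand--Tsetlin polytope \cite{HHMP,NST}.

\begin{lem}\label{lem:sections}
Let $\lambda$ be dominant, let $\varepsilon_i^\pm\in\{0,1\}$, and let $\cL=\cL_\lambda\bigl(-\sum_i(\varepsilon_i^-D_i^-+\varepsilon_i^+D_i^+)\bigr)$ on $X(T)$.
\begin{enumerate}
\item The monomials $z^a$ with $a_i\ge\varepsilon_i^-$ and $\nu_i-u_i\ge\varepsilon_i^+$ for all $i<n$ form a basis of $H^0(X(T),\cL)$.
\item Suppose that whenever $\varepsilon_h^-=\varepsilon_h^+=1$, either $\lambda_h>\lambda_{h+1}$ or $h$ has a child $h'$ with $\varepsilon^-_{h'}=1$. Then $H^q(X(T),\cL)=0$ for $q>0$.
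\end{enumerate}
\end{lem}
\begin{proof}
We induct on $n$, the case $n=1$ being clear. Let $i$ be an ear, let $\phi\colon X(T)\to X(T\setminus i)$ be the bundle map, and put $m=\lambda_i-\lambda_{i+1}$. The line bundles $\cF_i/\cF_{i-1}$ and $\cF_{i+1}/\cF_i$ are the tautological subbundle and quotient of $\cM\oplus\cO$, so their product is $\cM$. Hence $\cL_\lambda$ is $\cO_\phi(m)$ tensored with the pullback of the line bundle obtained by deleting the entry $\lambda_i$. Since $\phi_*\cO_\phi(m)=\bigoplus_{a_i=0}^m\cM^{-a_i}$, we obtain
\[
\phi_*\cL_\lambda=\bigoplus_{a_i=0}^m\cL_{\lambda(a_i)},\qquad
\lambda(a_i)=(\lambda_1,\dots,\lambda_{i-1},\lambda_{i+1}+a_i,\lambda_{i+2},\dots,\lambda_n).
\]
Each $\lambda(a_i)$ is dominant. The summand indexed by $a_i$ consists of the sections $z_i^{a_i}f$ with $f$ independent of $z_i$. These vanish to order $a_i$ on $D_i^-$ and to order $m-a_i=\nu_i-u_i$ on $D_i^+$. Thus $\phi_*\cL$ consists of the summands with $\varepsilon_i^-\le a_i\le m-\varepsilon_i^+$, twisted by the remaining divisors. Passing from $(T,\lambda)$ to $(T\setminus i,\lambda(a_i))$ does not change the other quantities in \eqref{eq:uv}. This proves (1).

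For (2), the degree of $\cL$ on the fibers of $\phi$ is $m-\varepsilon_i^--\varepsilon_i^+$. As $i$ is childless, the hypothesis makes this at least $-1$, so $R^1\phi_*\cL=0$. It remains to check the hypothesis for each summand of $\phi_*\cL$. A strict descent of $\lambda$ at $h\ne i$ remains a strict descent of $\lambda(a_i)$. If instead the hypothesis at $h$ relied on the child $i$, then $h=i+1$ and $a_i\ge1$, so $\lambda(a_i)$ has a strict descent at $h$.
\end{proof}

Say that $T$ \emph{supports} $A$ if $p_A$ is not identically zero on $X(T)$.

\begin{lem}\label{lem:paths}
The tree $T$ supports $A$ if and only if each pair $(i_s,v_s)$ of $A$ satisfies
\begin{equation}\label{eq:support}
d(v_s)\le i_s\qquad\text{and}\qquad\pi(i_s)>v_{s-1}.
\end{equation}
In that case there is a unique system of vertex-disjoint paths from $[k]$ to $A$, where $k=|A|$. Its nontrivial paths join $i_s$ to $v_s$, and $p_A=\pm z^b$ on $X(T)$, where $b$ is the indicator vector of its arcs.
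\end{lem}
\begin{proof}
The $(v,i)$ entry of $g_T(z)$ is the product of the variables along the path from $i$ to $v$, or zero if there is no such path. By the Lindstr\"om--Gessel--Viennot lemma, $p_A$ is a signed sum over vertex-disjoint path systems from $[k]$ to $A$.

In such a system the nontrivial paths start at the $i_s$ and leave $[k]$ in their first step. For $s>1$ we have $i_s<i_{s-1}<\pi(i_s)$, so $i_{s-1}$ descends from $\pi(i_s)$. By disjointness, the path from $i_{s-1}$ ends before $\pi(i_s)$. Hence the endpoints increase with $s$, the path from $i_s$ ends at $v_s$, and \eqref{eq:support} holds. Conversely, under \eqref{eq:support} there is a path from $i_s$ to $v_s$, and all its vertices after the first lie in $(v_{s-1},v_s]$. These paths are therefore disjoint.
\end{proof}

\begin{prop}\label{prop:helly}
A collection of subsets is supported by a common arc tree if and only if no two of its members cross.
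\end{prop}
\begin{proof}
If $T$ supports $A$ and $A'$ and \eqref{eq:cross} holds, then $d(v')\le i_s<v'$. This gives $\pi(i_s)\le v'\le v_{s-1}$, contrary to \eqref{eq:support}.

Conversely, suppose that no two members cross, and note that no subset crosses itself. Put $d(n)=1$. For $j<n$, let $d(j)$ be the least $p$ such that the real interval $[p,j]$ is a union of intervals $[i',v']$ given by pairs of members of the collection. If there is no such $p$, put $d(j)=j$. Lemma~\ref{lem:d} applies to $d$, and the first condition of \eqref{eq:support} holds by construction. If the second fails, then $j=\pi(i_s)$ satisfies $d(j)\le i_s<j\le v_{s-1}<n$. Some pair $(i',v')$ with $v'\le j$ then covers $[i_s,i_s+1]$, which gives \eqref{eq:cross}.
\end{proof}

\section{Standard monomials and equations}\label{sec:smt}

We prove Theorem~\ref{thm:B} at the end of this section. The following basis is due to Feigin \cite{Fei}, who indexes it by PBW-semistandard tableaux. Its relation to Gelfand--Tsetlin patterns comes from \cite{ABS,FFL}. We include a proof in our notation.

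\begin{prop}\label{prop:feigin}
The standard monomials of degree $\lambda$ form a basis of $H^0(\Fl_n,\cL_\lambda)$.
\end{prop}
\begin{proof}
Consider a nonempty proper order ideal of $\Pi$ with $k$ diagonal elements. Its off-diagonal maximal elements $(i,v)$ satisfy $i\le k<v$ and are nested. Hence $A\mapsto I(A)$ is a bijection onto such ideals, and the pairs of $A$ are the off-diagonal maximal elements of $I(A)$. Sending $\prod_tp_{A_t}$ to $U=\sum_t\mathbf 1_{I(A_t)}$ is then a bijection from standard monomials of degree $\lambda$ to Gelfand--Tsetlin patterns of shape $\lambda$. It remains to prove independence.

Evaluate on a lower unitriangular matrix $(y_{vi})$ and give $y_{vi}$ the weight $(v-i)^2$. A term of $p_A$ is a system of increasing paths from $[k]\setminus A$ to $A\setminus[k]$. Replacing a path of several steps by a single step increases the weight. Among matchings, the nested one is the unique heaviest, by the rearrangement inequality. So the heaviest term of $p_A$ is $\pm\prod_sy_{v_si_s}$. In the heaviest term of a standard monomial, the variable indexed by an off-diagonal $\alpha\in\Pi$ thus has exponent $U(\alpha)-\max_{\beta>\alpha}U(\beta)$. Together with $\lambda$, these exponents determine $U$ by downward induction. The heaviest terms are therefore distinct.
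\end{proof}

Suppose $T$ supports $A$, with $|A|=k$ and $p_A=\pm z^b$. Write $u(A)$ for the vector $u$ in \eqref{eq:uv} attached to $(\omega_k,b)$. The size $k$ and the vector $u(A)$ determine $b$, and hence determine $A$.

\begin{lem}\label{lem:u}
We have $u(A)_i=1$ if $(d(i),\pi(i))\in I(A)$, and $u(A)_i=0$ otherwise.
\end{lem}
\begin{proof}
Put $j=\pi(i)$. If $j\le k$, no path of the system enters $j$. Then $u(A)_i=1$, and $(d(i),j)\le(k,k)$.

If $j>k$, then $u(A)_i$ is $1$ when a path enters $j$ from a child $h\ge i$, and is $0$ otherwise. The descendants of these children fill the interval $[d(i),j-1]$. So the path from $i_s$ to $v_s$ enters $j$ in this way exactly when $i_s\ge d(i)$ and $v_s\ge j$.
\end{proof}

\begin{prop}\label{prop:adapted}
The standard monomials of degree $\lambda$ that are nonzero on $X(T)$ restrict, up to sign, to distinct monomials in $z$.
\end{prop}
\begin{proof}
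Let $\prod_tp_{A_t}=\pm z^a$ with $I(A_1)\supseteq I(A_2)\supseteq\cdots$. The sizes $|A_t|$ are weakly decreasing, so they are determined by $\lambda$. By Lemma~\ref{lem:u}, the $u(A_t)$ form a weakly decreasing sequence of $0/1$ vectors. Such a sequence is determined by its sum, which is the vector $u$ attached to $(\lambda,a)$. Hence $\lambda$ and $a$ determine every $A_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $S$ be the polynomial ring on the symbols $p_A$. Let $J\subseteq J_T\subseteq S$ be the ideals of $\QFl_n$ and $X(T)$. Call a standard monomial \emph{noncrossing} if no two of its factors cross. By Proposition~\ref{prop:helly}, these are exactly the standard monomials that are nonzero on some $X(T)$.

Restricting a linear relation to each $X(T)$ in turn and applying Proposition~\ref{prop:adapted}, we see that the noncrossing standard monomials are independent in $S/J$. By Proposition~\ref{prop:feigin}, they span the quotient of $S$ by the Pl\"ucker relations and the crossing products. All of these relations and products lie in $J$. The first two assertions follow.

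Order the variables by a linear extension of inclusion of the ideals $I(A)$, and use the associated graded reverse lexicographic order. Suppose $T$ supports $A$ and $A'$. By Propositions~\ref{prop:feigin} and~\ref{prop:adapted}, we have $p_Ap_{A'}=\pm p_Cp_{C'}$ on $X(T)$ for some $C,C'$ with $I(C)\subseteq I(C')$. By Lemma~\ref{lem:u}, the vectors $(|C|,u(C))$ and $(|C'|,u(C'))$ are the componentwise minimum and maximum of $(|A|,u(A))$ and $(|A'|,u(A'))$. Applying the same rewriting to $p_Cp_A$ returns the factors $C$ and $A$. Therefore $I(C)\subseteq I(A)$, and likewise $I(C)\subseteq I(A')$. When $I(A)$ and $I(A')$ are incomparable both inclusions are strict, so $p_Ap_{A'}\in\ini(J_T)$. These are the straightening relations of a Hibi ring \cite{Hibi}.

Thus every monomial outside $\ini(J_T)$ is standard and nonzero on $X(T)$. The monomials outside $\ini(J_T)$ form a basis of $S/J_T$, so Proposition~\ref{prop:adapted} gives the converse. As $\ini(J)\subseteq\ini(J_T)$ for all $T$, no noncrossing standard monomial lies in $\ini(J)$. Since they form a basis of $S/J$, they are all the monomials outside $\ini(J)$. So $\ini(J)$ is generated by the products $p_Ap_{A'}$ whose factors are incomparable or cross. Finally, an algebra with a quadratic Gr\"obner basis is Koszul.
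\end{proof}

\section{The Borel--Weil theorem}\label{sec:BW}

We assemble $\QFl_n$ one component at a time. List the arc trees as $T_1,T_2,\dots$ so that $\sum_jd_T(j)$ weakly decreases. Let $Y_l=X(T_1)\cup\dots\cup X(T_l)$ with its reduced structure, and let $Y_0=\varnothing$. Call a vertex $j$ of $T$ \emph{inner} if $j<n$ and $j$ has a child. Define a reduced divisor on $X(T)$ by
\[
E_T=\sum_{j\text{ inner}}\bigl(D^-_{\gamma(j)}+D^+_j\bigr).
\]
For dominant $\lambda$, Lemma~\ref{lem:sections} shows that $H^0(X(T),\cL_\lambda(-E_T))$ has the basis $z^a$ indexed by
\[
N_T(\lambda)=\bigl\{a\in\ZZ_{\ge0}^{n-1}:\ u_i\le\nu_i\text{ for all $i$, and }a_{\gamma(j)}\ge1,\ u_j<\nu_j\text{ for all inner }j\bigr\}.
\]

\begin{thm}\label{thm:filtration}
For each $l\ge1$ there is an exact sequence
\[
0\to\cO_{X(T_l)}(-E_{T_l})\to\cO_{Y_l}\to\cO_{Y_{l-1}}\to0.
\]
\end{thm}

The proof rests on the following lifting lemma.

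\begin{lem}\label{lem:lift}
Let $T=T_l$ and $a\in N_T(\lambda)$. Some monomial of degree $\lambda$ in the Pl\"ucker coordinates equals $\pm z^a$ on $X(T)$ and vanishes on $Y_{l-1}$.
\end{lem}
\begin{proof}
For an integer $t$, call arc $i$ \emph{active at $t$} if $u_i-a_i<t\le u_i$. As $i$ runs over the children of $j$, these ranges partition $(\lambda_j,\nu_j]$. When $j$ has children we have $\nu_j=u_{\gamma(j)}\le\nu_{\gamma(j)}$, and so $\nu_j\le\lambda_1$ by induction. Thus arcs are active only at $1\le t\le\lambda_1$.

Fix such a $t$ and put $k_t=|\{i:\lambda_i\ge t\}|$. A vertex $j$ receives one active arc if $\lambda_j<t\le\nu_j$, and none otherwise. In particular no active arc enters $[k_t]$. If arc $i$ is active then $t\le u_i\le\nu_i$, so either $i\in[k_t]$ or $i$ receives an active arc. The active arcs therefore form disjoint paths that start in $[k_t]$ and leave it at once. Let $A_t$ be obtained from $[k_t]$ by replacing the start of each path with its end. By Lemma~\ref{lem:paths}, $p_{A_t}$ is up to sign the product of the active variables. Hence $f=\prod_tp_{A_t}$ equals $\pm z^a$ on $X(T)$, and its degree is $\sum_t\omega_{k_t}=\lambda$.

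Suppose $f$ is nonzero on $X(T')$. We claim that $d_{T'}(j)\le d_T(j)$ for all $j$, and prove this by induction on $j$. Only inner vertices of $T$ need an argument. For such a vertex take $t=\nu_j$. Arc $\gamma(j)$ is active because $a_{\gamma(j)}\ge1$, and arc $j$ is inactive because $u_j<\nu_j$. So $A_t$ has a pair $(i,j)$ with $i\le\gamma(j)$. As $T'$ supports $A_t$, we get $d_{T'}(j)\le\gamma(j)<j$. It follows that
\[
d_{T'}(j)\le d_{T'}(\gamma(j))\le d_T(\gamma(j))=d_T(j).
\]
By the claim and Lemma~\ref{lem:d}, either $T'=T$ or $T'$ comes later in the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
Put $T=T_l$, and let $\mathcal I$ be the ideal sheaf of $Y_{l-1}$ in $Y_l$. Since $Y_l$ is reduced, restriction embeds $\mathcal I$ in $\cO_{X(T)}$. Lemma~\ref{lem:rotation} gives $E_T\subseteq Y_{l-1}$, so the image lies in $\cO_{X(T)}(-E_T)$. By Lemma~\ref{lem:lift}, the inclusion $\mathcal I\otimes\cL_\lambda\subseteq\cL_\lambda(-E_T)$ is surjective on global sections for every dominant $\lambda$. Choosing $\lambda$ so that $\cL_\lambda(-E_T)$ is globally generated shows that the inclusion is an equality.
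\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\lambda$ be dominant. If $D_h^+$ occurs in $E_T$, then so does $D^-_{\gamma(h)}$. Thus Lemma~\ref{lem:sections}(2) shows that $\cL_\lambda(-E_T)$ has no higher cohomology. Tensoring the sequences of Theorem~\ref{thm:filtration} with $\cL_\lambda$, we obtain $H^q(Y_l,\cL_\lambda)=0$ for $q>0$ by induction on $l$. We also obtain exact sequences
\begin{equation}\label{eq:H0}
0\to H^0(X(T_l),\cL_\lambda(-E_{T_l}))\to H^0(Y_l,\cL_\lambda)\to H^0(Y_{l-1},\cL_\lambda)\to0.
\end{equation}
Sections in the left term extend to $\Fl_n$ by Lemma~\ref{lem:lift}, and those in the right term extend by induction. Hence all sections on $Y_l$ extend.

Now let $\lambda$ be regular dominant. The canonical divisor of $X(T)$ is $K=-\sum_i(D_i^-+D_i^+)$, so $-(K+E_T)$ is a sum of distinct divisors $D_i^\pm$. Serre duality and Lemma~\ref{lem:sections}(2) give
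\[
H^q\bigl(X(T),\cL_{-m\lambda}(-E_T)\bigr)^*\cong H^{n-1-q}\bigl(X(T),\cL_{m\lambda}(K+E_T)\bigr)=0
\]
for $m>0$ and $q<n-1$. By Theorem~\ref{thm:filtration}, $H^q(\QFl_n,\cL_{-m\lambda})=0$ in the same range. Therefore $H^q(\QFl_n,\cL_\lambda^{\otimes m})=0$ for all $m\in\ZZ$ and $0<q<n-1$. Since $\Fl_n$ is projectively normal, the surjectivity already proved shows that the homogeneous coordinate ring of $\QFl_n$ is $\bigoplus_{m\in\ZZ}H^0(\QFl_n,\cL_\lambda^{\otimes m})$. These two statements say that its local cohomology vanishes in degrees below its dimension $n$. So it is Cohen--Macaulay.
\end{proof}

Give $p_A$ the weight $\prod_{i\in A}x_i$, so that $H^0(\Fl_n,\cL_\lambda)$ has the Schur polynomial $s_\lambda$ as its character. The sequences \eqref{eq:H0} yield the following formula.

\begin{cor}\label{cor:character}
For dominant $\lambda$, the character of $H^0(\QFl_n,\cL_\lambda)$ is
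\[
x^\lambda\sum_T\ \sum_{a\in N_T(\lambda)}\ \prod_{i<n}\bigl(x_{\pi(i)}/x_i\bigr)^{a_i}.
\]
\end{cor}

\begin{eg}
Take $\lambda=(2,2,0,0)$. The trees with parent sequences $444$, $434$ and $334$ contribute $6$, $8$ and $5$ monomials, and the other two trees contribute none. The total is $19$, while $H^0(\Fl_4,\cL_\lambda)$ has dimension $20$. This agrees with Theorem~\ref{thm:B}, because $\{2,3\}$ and $\{3,4\}$ are the only two-element subsets of $[4]$ that cross.
\end{eg}

\section{Coxeter matroids of noncrossing partitions}\label{sec:matroids}

\subsection{Recollections on Coxeter groups}
Let $W$ act on its reflection representation $V$ of dimension $r$. Write $\beta_t$ for the positive unit root of a reflection $t$. Let $\rk(x)$ be the least number of reflections with product $x$, and let $\Mov(x)=(1-x)V$. The \emph{absolute order} has $x\le_{\mathrm{abs}}y$ when $\rk(x)+\rk(x^{-1}y)=\rk(y)$. We set $\NC(W,c)=\{x:x\le_{\mathrm{abs}}c\}$, and label a cover from $x$ to $xt$ by $t$.

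\begin{fact}\label{fact:nc}\leavevmode
\begin{enumerate}
\item A product $x$ of $k$ reflections has $\rk(x)=k$ if and only if their roots are independent, and the roots then span $\Mov(x)$ \cite{Car,BW}.
\item Two elements with a common upper bound in absolute order and the same moved space are equal \cite{BW}.
\item There is a total order $\prec$ on the reflections with the following two properties. On the positive roots in any plane it is one of the two angular orders. Each interval of $\NC(W,c)$ has exactly one maximal chain with increasing labels. See \cite{ABW}, and \cite[Chapter 4]{STW} for arbitrary $c$.
\end{enumerate}
\end{fact}

Fix $\rho$ in the open dominant chamber. A nonempty $M\subseteq W$ is a \emph{Coxeter matroid} if every edge of $P(M)=\operatorname{conv}(M\rho)$ is parallel to a root \cite{BGW}. The points $x\rho$ lie on a sphere, so they are all vertices, and we name them by the elements $x\in M$. For the same reason each edge joins $x$ to $xt$ for some reflection $t$, and it has direction $x\beta_t$. The vertex set of a face is again a Coxeter matroid.

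\subsection{The faces of $P(M)$}
Let $M\subseteq\NC(W,c)$ be a Coxeter matroid. Each edge of $P(M)$ is a cover in $\NC(W,c)$, and we orient it upward. At a vertex $x$, the roots labeling downward edges lie in $\Mov(x)$, and those labeling upward edges lie in $\Mov(x^{-1}c)$. These spaces are complementary by Fact~\ref{fact:nc}(1). So the tangent cone at $x$ is a direct sum of two cones. Consequently there are faces $F^-(x)$ and $F^+(x)$ whose edges at $x$ are exactly the downward and the upward ones, and
\begin{equation}\label{eq:dim}
\dim F^-(x)+\dim F^+(x)=\dim P(M).
\end{equation}

\begin{lem}\label{lem:square}
Every two-dimensional face is a quadrilateral made of two upward paths of length two. The roots labeling its edges span a plane. If $t_1\prec\dots\prec t_m$ are the reflections whose roots lie in this plane, then one path is labeled $(t_1,t_m)$ and the other is labeled $(t_i,t_{i-1})$ for some $i\ge2$.
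\end{lem}
\begin{proof}
Let $a$ be a vertex of least rank in the face. The roots labeling its two edges span a plane $H\subseteq\Mov(a^{-1}c)$. Let $W'$ be the dihedral group generated by the reflections $t_1\prec\dots\prec t_m$ with roots in $H$. Walking around the face shows that all its vertices lie in $aW'$.

By Fact~\ref{fact:nc}(1), $\rk(ay)=\rk(a)+\rk(y)$ for $y\in W'$. Hence $ay\in\NC(W,c)$ implies $y\le_{\mathrm{abs}}a^{-1}c$. By Fact~\ref{fact:nc}(2), this happens for at most one rotation $y\ne e$. Rotations and reflections alternate around the face, so it is a quadrilateral with opposite vertices $a$ and $ay$.

There is a number $1\le\delta<m$ such that $y=t_it_{i+\delta}$ for all $i$, with indices modulo $m$. Exactly $m-\delta$ of these factorizations are increasing, so $\delta=m-1$ by Fact~\ref{fact:nc}(3). In particular $y=t_1t_m$, and $t_1,t_m$ are the simple reflections of $W'$. Thus $\rho$, $t_1\rho$, $y\rho$ are consecutive points of the orbit $W'\rho$, which lies on a circle. The other two vertices of the quadrilateral lie on different arcs between $a\rho$ and $ay\rho$, so one of them is $at_1$.
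\end{proof}

Write $x\trianglelefteq y$ if there is an upward path from $x$ to $y$ in $P(M)$.

\begin{lem}\label{lem:faces}
The poset $(M,\trianglelefteq)$ has a least and a greatest element. The nonempty faces of $P(M)$ correspond to its intervals, and the interval from $x$ to $y$ gives a face of dimension $\rk(y)-\rk(x)$.
\end{lem}
\begin{proof}
Call a vertex without downward edges a \emph{source}. We show by induction on rank that every vertex $x$ lies above a unique source. If two downward edges at $x$ span a two-dimensional face, their lower endpoints have a common lower neighbor by Lemma~\ref{lem:square}. These endpoints therefore lie above the same source. Any two downward edges at $x$ are linked by a sequence of such pairs, because the vertex figure of $F^-(x)$ at $x$ has a connected graph. This completes the induction. Adjacent vertices lie above the same source, so $P(M)$ has only one source $a$. Dually it has only one sink $b$.

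The roots labeling edges at $a$ lie in $\Mov(a^{-1}b)$, so $\dim P(M)\le\rk(b)-\rk(a)$. The directions along an upward path from $a$ to $b$ are independent by Fact~\ref{fact:nc}(1), so equality holds. These conclusions apply equally to every face.

The source of $F^+(x)$ is $x$, so $\dim F^+(x)\le\rk(b)-\rk(x)$. Similarly $\dim F^-(x)\le\rk(x)-\rk(a)$. By \eqref{eq:dim} both are equalities. Let $x'$ be an upward neighbor of $x$. Applying the same equality inside $F^+(x)$, the upward edges of $F^+(x)$ at $x'$ span a face of dimension $\rk(b)-\rk(x')$. This face must be $F^+(x')$. Hence the vertices of $F^+(x)$ are exactly the $y$ with $x\trianglelefteq y$, and dually for $F^-$. The interval from $x$ to $y$ is therefore the vertex set of the face $F^+(x)\cap F^-(y)$, which has the stated dimension. Any face lies in the face determined by its source and sink and has the same dimension, so the two coincide.
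\end{proof}

\begin{prop}\label{prop:decreasing}
The poset $(M,\trianglelefteq)$ has exactly one maximal chain with decreasing labels. The roots labeling this chain lie in the cone generated by the roots labeling any other maximal chain.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:square} and~\ref{lem:faces}, any two consecutive steps of a chain can be \emph{flipped} across a quadrilateral. Flipping a descent makes the label sequence lexicographically smaller. So the lexicographically first maximal chain of each interval is increasing, and it is the only increasing one by Fact~\ref{fact:nc}(3). For a labeling with this property, the number of decreasing maximal chains is the absolute value of the M\"obius function \cite[Theorem 3.14.2]{EC1}.

The elements of an interval from $x$ to $y\ne x$ index those faces of the corresponding polytope that contain $x$. By Euler's relation, the interval has equally many elements of even and odd rank. Hence the M\"obius function of $M$ is $\pm1$, and there is one decreasing chain.

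Starting from any maximal chain, flip ascents for as long as possible. Each flip makes the labels lexicographically larger, so we end at the decreasing chain. A flip replaces $(t_1,t_m)$ by $(t_i,t_{i-1})$, and the new roots are nonnegative combinations of the old ones. This proves the second assertion.
\end{proof}

\subsection{Translating to a Bruhat interval}
Defant--Sherman-Bennett--Williams \cite{DSBW} study the intervals $[w,wc]$ through their decreasing chains and the map $1-c^{-1}$. We use their idea in the opposite direction, to produce $w$ from $M$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Bruhat intervals are Coxeter matroids \cite{CDM}, and so are their left translates. If $w\le wc$ and $\ell(wc)=\ell(w)+r$, each maximal chain of $[w,wc]$ factors $c$ into $r=\rk(c)$ reflections. Hence $w^{-1}[w,wc]\subseteq\NC(W,c)$. This proves one direction.

Conversely, let $M\subseteq\NC(W,c)$ be a Coxeter matroid with least element $a$ and greatest element $b$. Fix saturated chains in $\NC(W,c)$ from $e$ to $a$ and from $b$ to $c$. They extend each maximal chain of $M$ to a chain $e=x_0,x_1,\dots,x_r=c$. If $\beta_1,\dots,\beta_r$ are the roots of its labels, then for every $\xi\in V$ we have
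\begin{equation}\label{eq:telescope}
(1-c^{-1})\xi=\sum_{i=1}^r\bigl(x_{i-1}^{-1}\xi-x_i^{-1}\xi\bigr)=2\sum_{i=1}^r\langle\xi,x_{i-1}\beta_i\rangle\,\beta_i.
\end{equation}
The $\beta_i$ form a basis of $V$, and $1-c^{-1}$ is invertible. Choose $\xi$ on no reflecting hyperplane so that $(1-c^{-1})\xi$ is interior to the cone of the extended decreasing chain. By Proposition~\ref{prop:decreasing}, it is then interior to the cone of every extended chain. So all coefficients in \eqref{eq:telescope} are positive, for every extended chain.

Let $w$ be the element for which $w\xi$ is dominant. Each $wx_{i-1}\beta_i$ is then a positive root, so
\[
w=wx_0<wx_1<\dots<wx_r=wc
\]
in Bruhat order. As $\ell(c)=r$, this forces $\ell(wc)=\ell(w)+r$ and makes each step a cover. Thus $w$ carries every maximal chain of $M$ to a maximal chain of $[wa,wb]\subseteq[w,wc]$.

A Bruhat interval of length two has exactly two middle elements \cite[Lemma 2.7.3]{BB}. The chains coming from $M$ are therefore closed under flips in $[wa,wb]$. Any two maximal chains of a Bruhat interval are connected by flips, since the order complex of its interior is a sphere \cite[Theorem 2.7.7]{BB}. Hence every maximal chain comes from $M$, and $wM=[wa,wb]$.

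Finally take $W=S_n$ and $c=s_{n-1}\cdots s_1$. Then $M$ is the fixed point set of the translated Richardson variety $w^{-1}X^{wb}_{wa}$. This is an irreducible torus-stable closed subvariety of $w^{-1}X_w^{wc}$, which is one of the toric varieties $X(T)$ by \cite[Theorem 7.1]{BGNST}. So it is a torus orbit closure in $\QFl_n$ with moment polytope $P(M)$, as conjectured.
\end{proof}

Torus orbit closures in $\QFl_n$ are determined by their fixed points, and they are counted by dimension in \cite[\S8]{BGNST}. Theorem~\ref{thm:C} therefore gives the following enumeration.

\begin{cor}
The number of flag matroids contained in $\NC_n$ whose polytope has dimension $k$ is $\frac1n\binom{2n}{n-k-1}\binom{n+k-1}{k}$.
\end{cor}

\end{document}
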